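\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}

\title{The sharp Fourier restriction range for the additive Brownian sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graph of the additive Brownian sheet over $[0,1]^k$ is a random fractal hypersurface, and Fraser and de Orellana asked when its Fourier extension operator is bounded from $L^p$ to $L^q$. For $p=2$ they proved boundedness for $q>4$ if $k=1$ and for $q>\frac{8k+2}{3k}$ if $k\geq2$, and unboundedness for $q<2+\frac1k$. We answer the question for every $k$, including all endpoints: almost surely, the operator is bounded if and only if $q=\infty$ or $q>\max\{2+\frac1k,(1+\frac1{2k})p'\}$. We also find the exact range for the non-additive Brownian sheet, which is different when $k\geq2$, and for the fractional and vector-valued versions of both fields. The proof is an induction on scales for weighted $L^2$ estimates, driven by an operator Chernoff bound.
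\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fourier restriction and Brownian surfaces}

Let $X:[0,1]^k\to\R^l$ be continuous and put $d=k+l$. The \emph{surface measure} $\mu$ on the graph of $X$ is the image of Lebesgue measure under $t\mapsto(t,X(t))$. Identifying functions on the graph with functions on $[0,1]^k$, the extension operator is
\[
E_Xf(\xi,y)=\widehat{f\mu}(\xi,y)=\int_{[0,1]^k}f(t)e^{-2\pi i(\xi\cdot t+y\cdot X(t))}\,dt,\qquad(\xi,y)\in\R^k\times\R^l.
\]
The restriction problem for $\mu$ is to find all $p,q\in[1,\infty]$ such that
\begin{equation}\label{eq:extension}
\|\widehat{f\mu}\|_{L^q(\R^d)}\lesssim\|f\|_{L^p(\mu)}\qquad\text{for all }f\in L^p(\mu).
\end{equation}
The dual form is $\|\widehat g\|_{L^{p'}(\mu)}\lesssim\|g\|_{L^{q'}(\R^d)}$. Here primes denote conjugate exponents and $\lesssim$ denotes an inequality up to a constant factor. We write $\|E_X\|_{p\to q}$ for the best constant in \eqref{eq:extension}. It is at most $1$ when $q=\infty$, and it is a random variable when $X$ is random.

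Fraser and de Orellana \cite{FdO26} proposed this problem for the \emph{additive Brownian sheet}
\[
W(t)=W^1(t_1)+\dots+W^k(t_k),
\]
where the $W^j$ are independent real Brownian motions. They call its graph the \emph{additive Brownian surface}. Their Question~1.1 asks for the almost sure range of \eqref{eq:extension}. Their Question~1.2 asks the same for other processes, among them the non-additive $(k,l)$-Brownian sheet and fractional Brownian sheets. We answer the first question, and the second for these sheets.

\subsection{Earlier estimates}

The Stein--Tomas theorem, in the general form of Mockenhaupt, Mitsis and Bak--Seeger \cite{Moc00,Mit02,BS11}, derives \eqref{eq:extension} with $p=2$ from Fourier decay and a Frostman condition. Carnovale, Fraser and de Orellana \cite{CFdO24} strengthened it using the Fourier spectrum. Building on the decay estimates of Fraser and Sahlsten \cite{FS18}, the paper \cite{FdO26} computes the Fourier spectrum of the surface measure of $W$. It deduces \cite[Theorem~2.4]{FdO26} that \eqref{eq:extension} holds almost surely for $p=2$ and
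\begin{equation}\label{eq:old}
q>4\quad(k=1),\qquad\qquad q>\frac{8k+2}{3k}\quad(k\geq2).
\end{equation}
It also shows that $q\geq2+\frac1k$ and $q\geq(1+\frac1{2k})p'$ are necessary \cite[Corollaries~2.5 and~2.7]{FdO26}, and suggests that $2+\frac1k$ may be the true threshold. We are not aware of a later improvement of \eqref{eq:old}. The refinement of Stein--Tomas by $L^q$-dimensions \cite{CFdO26} gains nothing here, because the Frostman dimension of $\mu$ already equals the dimension of its support.

Optimal or nearly optimal ranges are known for some specially constructed measures. Chen--Seeger \cite{CS17} and Shmerkin--Suomala \cite{SS17} used convolution powers of random measures. {\L}aba and Wang \cite{LW18} iterated Bourgain's theorem on random $\Lambda(q)$ sets \cite{Bou89} over the scales of a Cantor construction. Recently Li \cite{Li26} showed that, for a class of Moran measures, the $L^2\to L^q$ estimate is equivalent to $\widehat\mu\in L^q$.

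\subsection{Independence and induction on scales}

For $k\geq2$ the sharp range cannot follow from properties of the individual paths $W^j$ alone. Consider $X(t_1,t_2)=W^1(t_1)-W^1(t_2)$, and let $f$ be the indicator of $\{|t_1-t_2|\leq\delta\}$. For any $\alpha<1/2$ we have $|E_Xf|\gtrsim\delta$ on a set of measure $\gtrsim\delta^{-1-\alpha}$. So the $L^2\to L^q$ estimate fails for $q<3$, whereas we aim for $q>5/2$. The independence of the paths must therefore be used. But there is little randomness available. At frequencies $|y|\leq\lambda$ the field is described by about $k\lambda^2$ Gaussian variables, while $f$ has about $\lambda^{2k}$ degrees of freedom. A direct union bound over $f$, or over the dual weights, is too expensive.

We proceed as follows. By duality we must bound $\int|E_Xf|^2v$ for all weights $v$ in the unit ball of $L^{(q/2)'}$. The estimate at a slightly smaller scale allows us to replace $v$ by a coarse weight $w$ from a short list. Since $w$ is coarse, the new integral splits into almost orthogonal contributions from a large number of thin slabs $J\times[0,1]^{k-1}$, and all these slabs see the \emph{same} weight. An operator Chernoff bound shows that a given slab is very unlikely to be bad for a given $w$. Conditional independence of the slabs then shows that \emph{every} $w$ on the list has only a few bad slabs. These are handled by induction on $k$, and their cost is added to the constant instead of multiplying it.

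The general scheme of proving a local estimate by iteration over scales, and then removing the loss by Fourier decay, is that of \cite{LW18}. Induction on scales for weighted $L^2$ estimates is familiar from the smooth theory, for example \cite{DZ19}. The concentration inequality comes from the work of Ahlswede--Winter and Tropp \cite{AW02,Tro15}. The complementary situation of a smooth surface and a random weight was studied by Mulherkar \cite{Mul25}.

\section{Main Results}

Our main theorem determines the restriction range of the additive Brownian surface.

\begin{thm}\label{thm:main}
Let $k\geq1$ and let $\mu$ be the surface measure on the graph of the additive Brownian sheet over $[0,1]^k$. Almost surely, for all $p,q\in[1,\infty]$, the estimate \eqref{eq:extension} holds if and only if $q=\infty$ or
\[
q>\max\Big\{2+\frac1k,\ \Big(1+\frac1{2k}\Big)p'\Big\}.
\]
In particular, $\|\widehat g\|_{L^2(\mu)}\lesssim\|g\|_{L^{q'}(\R^{k+1})}$ holds if and only if $1\leq q'<\frac{2k+1}{k+1}$.
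\end{thm}

For $p=2$ the thresholds for $q$ compare as follows.
\[
\begin{array}{l|ccccc}
 & k=1 & k=2 & k=3 & k=4 & k\to\infty\\ \hline
\text{Sufficient range \eqref{eq:old}} & 4 & 3 & 26/9 & 17/6 & 8/3\\
\text{Theorem~\ref{thm:main} (sharp)} & 3 & 5/2 & 7/3 & 9/4 & 2
\end{array}
\]

Theorem~\ref{thm:main} is a special case of a result for fractional fields. Fix $H\in(0,1)$ and $l\geq1$, and put
\[
\Gamma(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|s-t|^{2H}\big),\qquad q_k=2+\frac{2lH}{k}.
\]
From now on $W$ and $\widetilde W$ denote the continuous centred Gaussian fields $[0,\infty)^k\to\R^l$ whose $l$ coordinates are independent, each with covariance $\sum_j\Gamma(s_j,t_j)$ for $W$ and $\prod_j\Gamma(s_j,t_j)$ for $\widetilde W$. These are the additive and the non-additive fractional Brownian sheet.

\begin{thm}\label{thm:fractional}
Almost surely, the following hold for all $p\in[1,\infty]$ and $q\in[1,\infty)$.
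\begin{enumerate}
\item For the graph of $W$ over $[0,1]^k$, \eqref{eq:extension} holds if and only if
\[q>\max\big\{q_k,\ (1+lH/k)\,p'\big\}.\]
\item For the graph of $\widetilde W$ over $[0,1]^k$, \eqref{eq:extension} holds if and only if
\[q>\max\big\{q_k,\ (1+lH)\,p'\big\}.\]
\end{enumerate}
\end{thm}

Part (1) with $H=1/2$ and $l=1$ is Theorem~\ref{thm:main}. For the usual Brownian sheet, part (2) says that $\widehat\mu\in L^q$ exactly when $q>2+\frac1k$, while the $L^2\to L^q$ estimate holds exactly when $q>3$. The difference from the additive case arises because $\widetilde W$ vanishes on the coordinate hyperplanes.

The sufficient conditions use only two properties of the field.

\begin{defn}
A continuous centred Gaussian field $X:[0,1]^k\to\R^l$ is \emph{admissible} with constant $c\in(0,1]$ if the following hold.
\begin{enumerate}
\item[(A1)] $\E|X(s)-X(t)|^2\leq c^{-1}|s-t|^{2H}$ for all $s,t$.
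\item[(A2)] Let $1\leq j\leq k$ and $0<\delta\leq1$, and let $\cI$ be a family of intervals in $[0,1]$ of length $\delta$ at mutual distance at least $\delta$. Then $X$ can be realised on some probability space so that
\[
X(t)=X'(t)+c\delta^H\gamma_I\qquad\text{whenever }t_j\in I\in\cI,
\]
where $X'$ is a continuous field and the $\gamma_I$ are standard Gaussian vectors in $\R^l$, independent of each other and of $X'$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:admissible}
If $X$ is admissible and $q>q_k$, then $\E\|E_X\|_{2\to q}^2<\infty$.
\end{thm}

This is the main technical result, and it is proved in Section~\ref{sec:proof}. The next proposition shows that it applies to our fields. Write $\mathbf 1=(1,\dots,1)$.

\begin{prop}\label{prop:admissible}
The fields $W(\mathbf 1+\cdot)$ and $\widetilde W(\mathbf 1+\cdot)$ on $[0,1]^k$ are admissible.
\end{prop}

\begin{proof}
Changing one variable at a time shows that $W$ and $\widetilde W$ satisfy (A1) on $[0,2]^k$. For (A2) we use the spectral representation
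\[
\Gamma(s,t)=C_H\int_\R(e^{2\pi is\omega}-1)(e^{-2\pi it\omega}-1)|\omega|^{-1-2H}\,d\omega.
\]
If $u\in C_c^\infty(\R)$ is real and $u(0)=0$, then $u(t)=\int\widehat u(\omega)(e^{2\pi it\omega}-1)\,d\omega$. By Cauchy--Schwarz, for finitely many $x_m\in\R$ and $\tau_m\geq0$,
\begin{equation}\label{eq:CM}
\Big(\sum_mx_mu(\tau_m)\Big)^2\lesssim\int|\widehat u(\omega)|^2|\omega|^{1+2H}\,d\omega\ \sum_{m,m'}x_mx_{m'}\Gamma(\tau_m,\tau_{m'}).
\end{equation}
Fix a real $\phi\in C_c^\infty((-\frac12,\frac32))$ equal to $1$ on $[0,1]$. Translate the family $\cI$ into $[1,2]$, and for $I=[a,a+\delta]$ put $\phi_I(t)=\phi((t-a)/\delta)$. These functions have disjoint supports and vanish at $0$. Let $u=\sum b_I\phi_I$ with $\sum b_I^2=1$. Since $|\delta\omega|^{1+2H}\leq1+|\delta\omega|^4$, the integral in \eqref{eq:CM} is at most
\[
\delta^{-1-2H}\big(\|u\|_2^2+\delta^4\|u''\|_2^2\big)\lesssim\delta^{-2H}.
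\]
Taking the supremum over $(b_I)$, we find $c_1=c_1(H)\in(0,1]$ such that the kernel $\Gamma(s,t)-c_1^2\delta^{2H}\sum_I\phi_I(s)\phi_I(t)$ is positive semidefinite. The case $\delta=1$ shows that $\Gamma-c_1^2$ is positive semidefinite on $[1,2]$.

Sums and products of positive semidefinite kernels are positive semidefinite. Hence, for $c\leq c_1^k$, both $\sum_m\Gamma(s_m,t_m)$ and $\prod_m\Gamma(s_m,t_m)$ remain positive semidefinite on $[1,2]^k$ after we subtract $c^2\delta^{2H}\sum_I\phi_I(s_j)\phi_I(t_j)$. Let $X'$ have independent centred Gaussian coordinates with this difference as covariance. Its increments have smaller variance than those of the original field, so we may take it continuous. With independent $\gamma_I$, the field $X'(t)+c\delta^H\sum_I\phi_I(t_j)\gamma_I$ has the required law.
\end{proof}

The necessary conditions in Theorem~\ref{thm:fractional} are proved in Section~\ref{sec:knapp}. The sufficient conditions follow quickly from the last two results.

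\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:fractional}]
Let $X$ be admissible. If $p\geq2$, then $\|E_X\|_{p\to q}\leq\|E_X\|_{2\to q}$. If $1<p<2$ and $q\geq p'$, then interpolation with $\|E_X\|_{1\to\infty}\leq1$ gives $\|E_X\|_{p\to q}\leq\|E_X\|_{2\to2q/p'}^{2/p'}$. So Theorem~\ref{thm:admissible} yields
\begin{equation}\label{eq:pq}
\E\|E_X\|_{p\to q}<\infty\qquad\text{whenever }q>\max\{q_k,(1+lH/k)p'\}.
\end{equation}
The field $W(\mathbf 1+\cdot)-W(\mathbf 1)$ has the law of $W$, and subtracting a constant from $X$ does not change $|E_Xf|$. This proves sufficiency in (1) for each fixed $(p,q)$.

For (2), split $(0,1]^k$ into the rectangles $Q_a=\prod_j(a_j,2a_j]$ with $a_j\in\{\frac12,\frac14,\dots\}$, and put $V_a=a_1\cdots a_k$. The field
\[
X_a(t)=V_a^{-H}\widetilde W\big(a_1(1+t_1),\dots,a_k(1+t_k)\big)
\]
has the law of $\widetilde W(\mathbf 1+\cdot)$. Rescaling each piece $f1_{Q_a}$ and using the triangle inequality,
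\[
\|E_{\widetilde W}\|_{p\to q}\leq\sum_aV_a^{\frac1{p'}-\frac{1+lH}q}\|E_{X_a}\|_{p\to q}.
\]
In the range of (2) the exponent is positive and \eqref{eq:pq} applies, so the sum has finite expectation.

Finally, \eqref{eq:extension} persists when $p$ or $q$ is increased. Intersecting the almost sure events for rational $(p,q)$ therefore gives all exponents at once.
\end{proof}

\section{Proof of Theorem~\ref{thm:admissible}}\label{sec:proof}

Throughout this section $X$ is admissible with constant $c$. Implicit constants are deterministic, and depend on $X$ only through $k,l,H$ and $c$. By (A1) and Kolmogorov's continuity theorem, for each $\alpha<H$ every moment of the $\alpha$-H\"older seminorm of $X$ is bounded by such a constant.

\subsection{Weighted estimates and an operator Chernoff bound}

For a bounded Borel set $\Omega$ in Euclidean space, let $L^2_\Omega$ be the space of $F\in L^2$ with $\widehat F=0$ off $\Omega$, and let $\Pi_\Omega$ be the orthogonal projection onto it. A \emph{weight} is a bounded, integrable, non-negative function. For a weight $w$, the operator
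\[
P_w(\Omega)=w^{1/2}\,\Pi_\Omega\,w^{1/2}
\]
on $L^2$ is positive and has trace $\|w\|_1|\Omega|$. Its norm is the supremum of $\int|F|^2w$ over unit vectors $F\in L^2_\Omega$. For $2<q\leq\infty$ and $r=(q/2)'$, put
\[
\Lambda_q(\Omega)=\sup\big\{\|F\|_q^2:F\in L^2_\Omega,\ \|F\|_2=1\big\}=\sup_{\|v\|_r\leq1}\|P_v(\Omega)\|,
\]
where $v$ ranges over weights. The Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{eq:bernstein}
\Lambda_q(\Omega)\leq|\Omega|^{1/r}.
\end{equation}
Translating $\Omega$ only modulates $F$, and an inequality between multipliers gives an inequality between the corresponding operators. Therefore
\begin{equation}\label{eq:cover}
\Omega\subset\bigcup_m(\Omega^m+z_m)\quad\Longrightarrow\quad\|P_w(\Omega)\|\leq\sum_m\|P_w(\Omega^m)\|\ \text{ and }\ \Lambda_q(\Omega)\leq\sum_m\Lambda_q(\Omega^m).
\end{equation}

We need a dimension-free form of the matrix Chernoff bound; compare \cite[Chapter~7]{Tro15}. We write $\preceq$ for the usual order on self-adjoint operators.

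\begin{lma}\label{lma:chernoff}
Let $(Y_m)$ be finitely many independent random positive operators on a separable Hilbert space, with $\|Y_m\|\leq R$. Suppose that $\sum\E Y_m\preceq Z$, where $Z$ is trace class and $\|Z\|\leq R$. Then for $u\geq1$,
\[
\PP\Big(\big\|\textstyle\sum Y_m\big\|>uR\Big)\leq14\,e^{-u}R^{-1}\tr Z.
\]
\end{lma}

\begin{proof}
We may take $R=1$. By compressing to an increasing sequence of finite-dimensional subspaces with dense union, we may assume that the operators are matrices. For independent random Hermitian matrices, \cite[Lemma~3.5.1]{Tro15} states that
\[
\E\tr\exp\Big(\sum Y_m\Big)\leq\tr\exp\Big(\sum\log\E e^{Y_m}\Big).
\]
Here $\log\E e^{Y_m}\preceq\E e^{Y_m}-\mathrm{Id}\preceq2\E Y_m$. Since $\tr\exp$ is monotone,
\[
\E\tr\big(e^{\sum Y_m}-\mathrm{Id}\big)\leq\tr\big(e^{2Z}-\mathrm{Id}\big)\leq7\tr Z.
\]
If $\|\sum Y_m\|>u$, the trace on the left exceeds $e^u-1\geq e^u/2$. Now apply Markov's inequality.
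\end{proof}

\subsection{The local estimate and the choice of scales}

For $\lambda\geq1$ define
\[
\cN_\lambda=\big\{(t,s)\in[0,1]^k\times\R^l:|s-X(t)|_\infty\leq\lambda^{-1}\big\},\qquad D(\lambda)=\lambda^l\Lambda_{q_k}(\cN_\lambda).
\]
Most of the work lies in the following estimate at the critical exponent.

\begin{prop}\label{prop:local}
For all $\epsilon,A>0$ we have $\PP\big(D(\lambda)>\lambda^\epsilon\big)\lesssim_{\epsilon,A}\lambda^{-A}$.
\end{prop}

We prove this by induction on $k$. If $k\geq2$ we assume it for $k-1$, and if $k=1$ we assume nothing. Until the end of Section~\ref{sec:recursion} we write
\[
q=q_k,\qquad r=r_k=(q_k/2)'=1+\frac{k}{lH},
\]
and we set $q_0=\infty$ and $r_0=1$.

Fix an integer $n\geq1$, on which constants may depend. Let $N$ be a large integer, and define $K$ and $L$ by
\[
K=N^H,\qquad L^{(l+1)(n+2)}=N.
\]
An event holds \emph{with overwhelming probability} if its complement has probability $O_A(N^{-A})$ for every $A$. This property is preserved under intersections of $N^{O(1)}$ events with uniform constants.

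For $0\leq i\leq n^2$, let $\cD_i$ be the subdivision of $[0,1]$ into closed intervals of length $N^{-i}$. For $S\subset[0,1]$ and a weight $w$ put
\[
\Omega_i(S)=\{(t,s)\in\cN_{K^i}:t_1\in S\},\qquad T_i(w,S)=K^{il}\|P_w(\Omega_i(S))\|.
\]
Also write $\Omega_i=\cN_{K^i}$ and $D_i=D(K^i)$. The moment bounds for the H\"older seminorm, with $\alpha$ close enough to $H$, show that with overwhelming probability
\begin{equation}\label{eq:holder}
|X(t)-X(\tilde t)|_\infty\leq LK^{-i}\qquad\text{whenever }|t-\tilde t|_\infty\leq2N^{-i}\text{ and }0\leq i\leq n^2.
\end{equation}

\subsection{The estimate for a single slab}

This is the only place where the inductive hypothesis is used.

\begin{lma}\label{lma:slab}
With overwhelming probability,
\begin{equation}\label{eq:slab}
K^{il}\Lambda_q(\Omega_i(I))\leq N\qquad\text{for all }1\leq i\leq n^2\text{ and }I\in\cD_i.
\end{equation}
\end{lma}

\begin{proof}
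Let $I=[a,a+N^{-i}]$ and
\[
\Sigma=\big\{(t',s)\in[0,1]^{k-1}\times\R^l:|s-X(a,t')|_\infty\leq K^{-i}\big\}.
\]
If $k\geq2$, then $X(a,\cdot)$ is admissible with constant $c$. So, with overwhelming probability, $\Lambda_{q_{k-1}}(\Sigma)\leq LK^{-il}$ for all $i$ and $I$. If $k=1$, the same bound holds for large $N$ by \eqref{eq:bernstein}. H\"older's inequality between $L^2$ and $L^{q_{k-1}}$ then gives
\[
\Lambda_q(\Sigma)\leq(LK^{-il})^{r_{k-1}/r}.
\]
Let $F\in L^2_{I\times\Sigma}$, written as $F(\xi_1,x')$. By \eqref{eq:bernstein} in the variable $\xi_1$, followed by Minkowski's inequality,
\[
\|F\|_q^2\leq|I|^{1/r}\big\|\|F\|_{L^2_{\xi_1}}\big\|_{L^q_{x'}}^2\leq|I|^{1/r}\big\|\|F\|_{L^q_{x'}}\big\|_{L^2_{\xi_1}}^2\leq|I|^{1/r}\Lambda_q(\Sigma)\|F\|_2^2.
\]
By \eqref{eq:holder}, $\Omega_i(I)$ is covered by $O(L^l)$ translates of $I\times\Sigma$. Since $|I|=K^{-i/H}$ and $lr=1/H+lr_{k-1}$, it follows from \eqref{eq:cover} that
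\[
K^{il}\Lambda_q(\Omega_i(I))\lesssim L^{l+1}K^{\frac ir(lr-1/H-lr_{k-1})}=L^{l+1}.
\]
This implies \eqref{eq:slab} for large $N$.
\end{proof}

\subsection{Localisation and coarse weights}

Let $\cB_i$ be the lattice tiling of $\R^d$ by translates of the box $B_i=[0,N^i)^k\times[0,K^i)^l$. Note that $|B_i|=K^{ilr}$. Fix a Schwartz function $\psi$ with $|\psi|\geq1$ on $[0,1]^d$ and with $\widehat\psi$ supported in $[-\frac12,\frac12]^d$. For $B\in\cB_i$, let $\psi_B$ be $\psi$ composed with the translation and coordinate dilations taking $B$ to $[0,1)^d$. Then $\sum_{B\in\cB_i}|\psi_B|^2\lesssim1$.

\begin{lma}\label{lma:localise}
Suppose that \eqref{eq:holder} holds and $0\leq i\leq n^2$. For $F\in L^2_{\Omega_i}$ and $B\in\cB_i$,
\begin{equation}\label{eq:box}
\|F\|_{L^q(B)}^2\lesssim L^lK^{-il}D_i\int|F|^2|\psi_B|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:onebox}
D_i\lesssim L^l\sup\big\{T_i(v,[0,1]):v\text{ is a weight vanishing off }B_i,\ \|v\|_r\leq1\big\}.
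\end{equation}
\end{lma}

\begin{proof}
The Fourier transform of $\psi_BF$ is supported in
\[
\Omega_i+\big([-N^{-i},N^{-i}]^k\times[-K^{-i},K^{-i}]^l\big).
\]
For $(t,s)$ in this set there is $z\in\{-N^{-i},0,N^{-i}\}^k$ with $t-z\in[0,1]^k$, and then $|s-X(t-z)|_\infty\leq(L+2)K^{-i}$ by \eqref{eq:holder}. So the set is covered by $O(L^l)$ translates of $\Omega_i$. Since $|F|\leq|\psi_BF|$ on $B$, \eqref{eq:box} follows from \eqref{eq:cover}.

Let $D^*$ be the supremum in \eqref{eq:onebox}. It does not change when $B_i$ is translated. The same covering and duality therefore give
\[
\|F\|^2_{L^q(B)}\leq\|\psi_BF\|^2_{L^q(B)}\lesssim L^lK^{-il}D^*\|\psi_BF\|_2^2.
\]
Summing over $B\in\cB_i$ and using $\|F\|_q^2\leq\sum_B\|F\|_{L^q(B)}^2$ proves \eqref{eq:onebox}.
\end{proof}

Now fix $0\leq i\leq n^2-n$ and put $M=N^{nd}$. The box $B_{i+n}$ is covered by a family $\cB\subset\cB_i$ of at most $M$ boxes. Let $\cW$ be the set of weights
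\begin{equation}\label{eq:coarse}
w=K^{-il}\sum_{B\in\cB}a_B|\psi_B|^2,\qquad a_B\in\Big\{0,\frac1M,\frac2M,\dots,1\Big\},\quad\|(a_B)\|_{\ell^r}\leq2.
\end{equation}
This set is deterministic and $\#\cW\leq(M+1)^M$. For $w\in\cW$ we have $\|w\|_\infty\lesssim K^{-il}$. Also, by H\"older's inequality, $\|w\|_r^r\lesssim K^{-ilr}\sum a_B^r|B|\lesssim1$. So, for some constant $C_1\geq1$ and all $S$,
\begin{equation}\label{eq:wbounds}
\|w\|_r\leq C_1,\qquad\|w\|_1\leq N^{O(1)},\qquad T_i(w,S)\lesssim1.
\end{equation}

The continuous function $\widehat w(t,s)$ vanishes for $|t_1|\geq N^{-i}$. Hence, if $J,J'\in\cD_i$ are disjoint, the spaces $L^2_{\Omega_{i+n}(J)}$ and $L^2_{\Omega_{i+n}(J')}$ are orthogonal in $L^2(w)$. Each $J$ meets at most three intervals of $\cD_i$. Therefore, if $S$ is a union of intervals of $\cD_i$,
\begin{equation}\label{eq:orth}
T_{i+n}(w,S)\leq3\max_{J\in\cD_i,\ J\subset S}T_{i+n}(w,J).
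\end{equation}

\subsection{Every coarse weight has few bad slabs}

\begin{lma}\label{lma:few}
With overwhelming probability the following holds. For every $w\in\cW$, all but at most $2nM$ of the intervals $J\in\cD_i$ satisfy
\begin{equation}\label{eq:good}
T_{i+n}(w,J)\lesssim L^{(l+1)n}N^2.
\end{equation}
\end{lma}

\begin{proof}
Fix $i\leq m<i+n$, and let $\cI$ consist of either the even-numbered or the odd-numbered intervals of $\cD_m$. For $J\in\cD_i$, let $J_\cI$ be the union of those $I\in\cI$ which lie in $J$. We claim that, with overwhelming probability, for every $w\in\cW$ all but at most $M$ intervals $J\in\cD_i$ satisfy
\begin{equation}\label{eq:step}
T_{m+1}(w,J_\cI)\lesssim L^{l+1}\big(N^2+T_m(w,J)\big).
\end{equation}
The lemma follows from this claim. Indeed, there are $2n$ choices of $(m,\cI)$. For any $J$ outside the $2n$ exceptional sets, we add the two parities using \eqref{eq:cover} and iterate \eqref{eq:step}, starting from $T_i(w,J)\lesssim1$.

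The claim concerns only the law of $X$. So we may use the realisation given by (A2) with $j=1$ and $\delta=N^{-m}$, in which
\[
X(t)=X'(t)+cK^{-m}\gamma_I\qquad(t_1\in I\in\cI).
\]
Fix $w\in\cW$. For $I\in\cI$ put
\[
Y_I=K^{(m+1)l}P_w(\Omega_{m+1}(I))\qquad\text{if }|\gamma_I|_\infty\leq L\text{ and }T_{m+1}(w,I)\leq C_1N^2,
\]
and $Y_I=0$ otherwise. Given $X'$, the operator $Y_I$ depends only on $\gamma_I$. So the $Y_I$ are conditionally independent positive operators of norm at most $C_1N^2$.

\emph{Step 1: the conditional mean.} Fix $(t,s)$ with $t_1\in I$, and consider the conditional probability that $(t,s)\in\Omega_{m+1}(I)$ and $|\gamma_I|_\infty\leq L$. The first condition confines $\gamma_I$ to a cube of side $2/(cK)$, so this probability is at most $(2/(cK))^l$. It is zero unless $|s-X'(t)|_\infty\leq2LK^{-m}$. Averaging the multipliers $1_{\Omega_{m+1}(I)}$, we obtain
\[
\sum_{I\in\cI,\ I\subset J}\E(Y_I\mid X')\preceq Z_J:=(2/c)^lK^{ml}P_w(\Omega_J'),
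\]
where
\[
\Omega'_J=\big\{(t,s)\in[0,1]^k\times\R^l:t_1\in J_\cI,\ |s-X'(t)|_\infty\leq2LK^{-m}\big\}.
\]
Here we dropped the condition on $T_{m+1}(w,I)$, which can only increase the mean. The operator $Z_J$ is determined by $X'$, and $\tr Z_J\leq N^{O(1)}$ by \eqref{eq:wbounds}.

\emph{Step 2: the union bound.} Call $J$ \emph{bad for $w$} if
\[
\Big\|\sum_{I\in\cI,\ I\subset J}Y_I\Big\|>L\big(C_1N^2+\|Z_J\|\big).
\]
Condition on $X'$. By Lemma~\ref{lma:chernoff}, each $J$ is bad for $w$ with probability at most $N^{C}e^{-L}$, where $C$ is a constant. These events are independent as $J$ varies, since they involve disjoint sets of the $\gamma_I$. There are at most $N^{n^2}$ intervals $J$. So the probability that some $w\in\cW$ has $M$ or more bad intervals is at most
\[
\#\cW\cdot\big(N^{n^2}N^Ce^{-L}\big)^M\leq\big((M+1)N^{n^2+C}e^{-L}\big)^M\leq e^{-L/2}
\]
for large $N$, because $L$ is a fixed positive power of $N$. The same bound then holds without conditioning.

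\emph{Step 3: removing the truncation.} With overwhelming probability, \eqref{eq:slab} holds and $|\gamma_I|_\infty\leq L$ for all $I\in\cI$. Work on this event, which does not depend on $w$. Each $I\in\cI$ is a union of $N$ intervals of $\cD_{m+1}$, so \eqref{eq:cover}, \eqref{eq:slab} and \eqref{eq:wbounds} give $T_{m+1}(w,I)\leq C_1N^2$. Thus no $Y_I$ was truncated, and
\[
\Big\|\sum_{I\in\cI,\ I\subset J}Y_I\Big\|=T_{m+1}(w,J_\cI).
\]
Moreover, $|s-X(t)|_\infty\leq3LK^{-m}$ on $\Omega'_J$. So $\Omega'_J$ is covered by $O(L^l)$ translates of $\Omega_m(J)$, and $\|Z_J\|\lesssim L^lT_m(w,J)$. Hence \eqref{eq:step} holds whenever $J$ is not bad for $w$, which proves the claim.
\end{proof}

\subsection{Proof of the local estimate}\label{sec:recursion}

With overwhelming probability, \eqref{eq:holder} and \eqref{eq:slab} hold, and so does the conclusion of Lemma~\ref{lma:few} for each $i\in\{0,n,2n,\dots,n^2-n\}$. We work on this event and fix such an $i$.

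Let $v$ be any weight vanishing off $B_{i+n}$ with $\|v\|_r\leq1$. For $B\in\cB$, let $a_B$ be $\|v\|_{L^r(B)}$ rounded up to a multiple of $1/M$. Then $a_B\leq1$ and $\|(a_B)\|_{\ell^r}\leq2$, so \eqref{eq:coarse} defines a weight $w\in\cW$. Let $S'$ be the union of the at most $2nM$ exceptional intervals for this $w$ in Lemma~\ref{lma:few}. Let $S$ be the union of the other intervals of $\cD_i$.

On $S$ we pass to the coarse weight. If $F\in L^2_{\Omega_{i+n}(S)}\subset L^2_{\Omega_i}$, then H\"older's inequality and \eqref{eq:box} give
\[
\int|F|^2v\leq\sum_{B\in\cB}a_B\|F\|_{L^q(B)}^2\lesssim L^lD_i\int|F|^2w.
\]
Together with \eqref{eq:orth} and \eqref{eq:good}, this shows that
\[
T_{i+n}(v,S)\lesssim L^lD_i\,T_{i+n}(w,S)\lesssim L^{l+(l+1)n}N^2D_i.
\]
On $S'$ we keep the original weight. This set is a union of at most $2nMN^n$ intervals of $\cD_{i+n}$, so \eqref{eq:cover} and \eqref{eq:slab} give
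\[
T_{i+n}(v,S')\leq2nMN^{n+1}.
\]
It is essential that this last bound does not involve $D_i$.

Add the two bounds, take the supremum over $v$, and apply \eqref{eq:onebox} at level $i+n$. Since $L^{2l+(l+1)n}\leq N$, we obtain
\[
D_{i+n}\lesssim N^3D_i+N^{(d+3)n}.
\]
By \eqref{eq:bernstein}, $D_0\lesssim1$. After $n$ iterations we have $D_{n^2}\lesssim N^{(d+6)n}$.

Given $\epsilon>0$, choose $n>(d+6)/(H\epsilon)$. For large $\lambda$ take $N=\lfloor\lambda^{1/(Hn^2)}\rfloor$, so that $K^{n^2}\leq\lambda\lesssim K^{n^2}$. Then $\cN_\lambda\subset\Omega_{n^2}$, and with overwhelming probability
\[
D(\lambda)\lesssim D_{n^2}\lesssim\lambda^{(d+6)/(Hn)}.
\]
The exponent is less than $\epsilon$, so Proposition~\ref{prop:local} follows.\qed

\subsection{From the local to the global estimate}

To remove the factor $\lambda^\epsilon$ we need some decay of $\widehat\mu$ in the variable $y$. Much stronger bounds are known for Brownian motion \cite{FS18}, but the following is enough.

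\begin{lma}\label{lma:decay}
Let $\Delta(\lambda)=\sup\{|\widehat\mu(\xi,y)|:\xi\in\R^k,\ \lambda/2\leq|y|\leq2\lambda\}$. For every $A>0$ we have $\PP(\Delta(\lambda)>\lambda^{-1/6})\lesssim_A\lambda^{-A}$.
\end{lma}

\begin{proof}
We may assume that $\lambda$ is large. Fix $(\xi,y)$ with $\lambda/2\leq|y|\leq2\lambda$. Divide $[0,1]$ into intervals of length $\delta=1/\lceil\lambda^{1/2}\rceil$, and let $\cI$ be one of the two parity classes. By (A2), the contribution of $\{t_1\in\bigcup\cI\}$ to $\widehat\mu(\xi,y)$ has the form
\[
\sum_{I\in\cI}b_Ie^{-2\pi ic\delta^Hy\cdot\gamma_I},
\]
where the $b_I$ are determined by $X'$ and $|b_I|\leq\delta$. Its conditional mean has modulus at most $\exp(-2\pi^2c^2\delta^{2H}|y|^2)\leq e^{-c'\lambda}$, and $\sum|b_I|^2\leq\lambda^{-1/2}$. By Hoeffding's inequality for each of the two classes,
\[
\PP\big(|\widehat\mu(\xi,y)|>3\lambda^{-1/5}\big)\lesssim\exp(-c''\lambda^{1/10}).
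\]
Here $c',c''>0$ are constants.

Outside an event of probability $O_A(\lambda^{-A})$, the $(H/2)$-H\"older seminorm of $X$ is at most $\lambda$. Then the graph has diameter $O(\lambda)$, so $|\widehat\mu|$ is $O(\lambda)$-Lipschitz. A union bound over a $\lambda^{-2}$-net now deals with all $|\xi|\leq\lambda^{6/H}$. For larger $\xi$, put $g=1_{[0,1]^k}e^{-2\pi iy\cdot X}$ and $h=\xi/(2|\xi|^2)$. Then
\[
|\widehat\mu(\xi,y)|=|\widehat g(\xi)|\leq\tfrac12\|g-g(\cdot-h)\|_1\lesssim|h|+\lambda^2|h|^{H/2}\lesssim\lambda^{-1}.\qedhere
\]
\end{proof}

We finish with the dyadic argument of Tomas \cite{Tom75}, applied in the variable $y$ only. Let $q_k<q<\infty$. Fix a smooth $\chi:\R^l\to[0,1]$ which equals $1$ for $|y|\leq1$ and $0$ for $|y|\geq2$. For $m\geq0$ put
\[
\Phi_m(\xi,y)=\overline{\widehat\mu(\xi,y)}\,\chi(2^{-m}y).
\]
Its Fourier transform is $1_{[0,1]^k}(t)\,2^{ml}\,\widehat\chi(2^m(s-X(t)))$. The modulus of this function is at most $2^{ml}\sum_{z\in\mathbb Z^l}b_z1_{\Omega^z}$, where $\Omega^z=\cN_{2^m}+(0,2^{-m}z)$, $b_z\geq0$ and $\sum b_z\lesssim1$. By duality, $\|\Pi_\Omega g\|_2^2\leq\Lambda_{q_k}(\Omega)\|g\|_{q_k'}^2$. So for Schwartz functions $g,h$,
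\[
|\langle g*\Phi_m,h\rangle|\leq2^{ml}\sum_zb_z\|\Pi_{\Omega^z}g\|_2\|\Pi_{\Omega^z}h\|_2\lesssim D(2^m)\|g\|_{q_k'}\|h\|_{q_k'}.
\]

Let $A_m$ be the $L^{q'}\to L^q$ norm of convolution with $\Phi_m-\Phi_{m-1}$, where $\Phi_{-1}=0$. This kernel is bounded by $\Delta(2^m)$ if $m\geq1$, and by $1$ if $m=0$. By the Riesz--Thorin theorem, $A_0\lesssim1$ and
\[
A_m\lesssim\big(D(2^m)+D(2^{m-1})\big)^{q_k/q}\Delta(2^m)^{1-q_k/q}\qquad(m\geq1).
\]
We always have $\Delta\leq1$ and, by \eqref{eq:bernstein}, $D(\lambda)\lesssim\lambda^l$. So Proposition~\ref{prop:local}, with $\epsilon$ small, and Lemma~\ref{lma:decay} give $\E A_m\lesssim2^{-\sigma m}$ for some $\sigma=\sigma(q)>0$. For Schwartz $g$, dominated convergence gives
\[
\int|\widehat g|^2\,d\mu=\lim_{m\to\infty}\langle g*\Phi_m,g\rangle\leq\Big(\sum_{m\geq0}A_m\Big)\|g\|_{q'}^2.
\]
By duality, $\E\|E_X\|_{2\to q}^2\leq\sum_m\E A_m<\infty$. This proves Theorem~\ref{thm:admissible}.\qed

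\section{The endpoints and a Knapp example}\label{sec:knapp}

The two propositions in this section give the necessary conditions in Theorem~\ref{thm:fractional}, and so complete its proof. For the additive Brownian sheet, failure away from the boundary of the range was proved in \cite{FdO26}. What we add in that case is failure on the boundary.

\subsection{Failure at the critical exponent}

The first proposition shows that \eqref{eq:extension} fails for $f=1$, and hence for every $p$, when $q\leq q_k$.

\begin{prop}
Let $X=W$ or $X=\widetilde W$ on $[0,1]^k$. Almost surely, $\widehat\mu\notin L^q(\R^d)$ for all $q\leq q_k$.
\end{prop}

\begin{proof}
Since $\widehat\mu$ is bounded, it suffices to take $q=q_k$. Put $r=(q/2)'$ and $\varphi_\delta=\delta^{-k}1_{[0,\delta]^k}$, and let
\[
U_\delta=\delta^{-2H}\int\varphi_\delta(h)\int_{[\delta,1]^k}|X(t)-X(t-h)|^2\,dt\,dh.
\]
Both fields satisfy (A1), so $\E U_\delta\lesssim1$. By Fatou's lemma, almost surely $U_\delta$ is bounded along a subsequence of $\delta=2^{-m}$. We only consider $\delta$ in this subsequence.

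Let $g_y=1_{[0,1]^k}e^{-2\pi iy\cdot X}$, so that $\|g_y\|_2=1$ and $\widehat{g_y}=\widehat\mu(\cdot,y)$. We have
\[
\|g_y-g_y*\varphi_\delta\|_2^2\leq\int\varphi_\delta(h)\|g_y-g_y(\cdot-h)\|_2^2\,dh\lesssim\delta+|y|^2\delta^{2H}U_\delta.
\]
So there is a random $a>0$ such that $\|g_y*\varphi_\delta\|_2\geq1/2$ whenever $\delta$ is small and $|y|\leq a\delta^{-H}$. For these $y$, Plancherel's theorem and H\"older's inequality give
\[
\tfrac14\leq\|\widehat{g_y}\|_q^2\,\|\widehat{\varphi_\delta}\|_{2r}^2\lesssim\delta^{-k/r}\|\widehat{g_y}\|_q^2.
\]
Thus $\int|\widehat\mu(\xi,y)|^q\,d\xi\gtrsim\delta^{k(q/2-1)}=\delta^{lH}$. The region $\frac a2\delta^{-H}\leq|y|\leq a\delta^{-H}$ therefore contributes $\gtrsim a^l$ to $\|\widehat\mu\|_q^q$. Infinitely many of these regions are pairwise disjoint, so $\|\widehat\mu\|_q=\infty$.
\end{proof}

\subsection{Failure on the Knapp line}

We use the Knapp example of \cite[Theorem~2.6]{FdO26}. To reach the line itself, we place it at scales where the field is unusually flat.

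\begin{prop}
Let $X=W$ and $\beta=H$, or $X=\widetilde W$ and $\beta=kH$. Almost surely, \eqref{eq:extension} fails for all $p\in[1,\infty]$ and $q<\infty$ with $q\leq(1+l\beta/k)p'$.
\end{prop}

\begin{proof}
By self-similarity, the fields $X_m(t)=2^{m\beta}X(2^{-m}t)$, $m\geq0$, form a stationary centred Gaussian sequence in $C([0,1]^k,\R^l)$. For fixed $s,t\geq0$ we have $a^{-H}\Gamma(s,at)\to0$ as $a\to0$. So the covariances between values of $X_0$ and values of $X_m$ tend to zero. The sequence is therefore mixing, and in particular ergodic. A centred Gaussian measure on a separable Banach space charges every ball about the origin, so $\PP(\|X_0\|_\infty\leq\eta)>0$ for all $\eta>0$. By the ergodic theorem, almost surely for every $\eta>0$ there is $\delta\in(0,1]$ with
\[
|X(t)|\leq\eta\delta^\beta\qquad\text{for all }t\in[0,\delta]^k.
\]

Let $f=1_{[0,\delta]^k}$. If $|\xi|_\infty\leq(20k\delta)^{-1}$ and $|y|\leq(20\eta\delta^\beta)^{-1}$, then $|\xi\cdot t+y\cdot X(t)|\leq1/10$ on the support of $f$. Hence $|E_Xf(\xi,y)|\geq\delta^k/2$ on a set of measure $\gtrsim\eta^{-l}\delta^{-k-l\beta}$. Since $\|f\|_p=\delta^{k/p}$,
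\[
\|E_X\|_{p\to q}\gtrsim\eta^{-l/q}\,\delta^{\frac k{p'}-\frac{k+l\beta}q}\geq\eta^{-l/q},
\]
where the last step uses $q\leq(1+l\beta/k)p'$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{CFdO26}

\bibitem[AW02]{AW02} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory}, \textbf{48} (2002), 569--579.

\bibitem[BS11]{BS11} J.-G. Bak and A. Seeger. Extensions of the Stein--Tomas theorem. \emph{Math. Res. Lett.}, \textbf{18} (2011), 767--781.

\bibitem[Bou89]{Bou89} J. Bourgain. Bounded orthogonal systems and the $\Lambda(p)$-set problem. \emph{Acta Math.}, \textbf{162} (1989), 227--245.

\bibitem[CFdO24]{CFdO24} M. Carnovale, J. M. Fraser and A. E. de Orellana. $L^2$ restriction estimates from the Fourier spectrum. arXiv:2412.14896 (2024).

\bibitem[CFdO26]{CFdO26} M. Carnovale, J. M. Fraser and A. E. de Orellana. Fourier restriction estimates based on $L^q$-dimensions: beyond Stein--Tomas. arXiv:2606.07143 (2026).

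\bibitem[CS17]{CS17} X. Chen and A. Seeger. Convolution powers of Salem measures with applications. \emph{Canad. J. Math.}, \textbf{69} (2017), 284--320.

\bibitem[DZ19]{DZ19} X. Du and R. Zhang. Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions. \emph{Ann. of Math.}, \textbf{189} (2019), 837--861.

\bibitem[FdO26]{FdO26} J. M. Fraser and A. E. de Orellana. Fourier restriction for the additive Brownian sheet. arXiv:2601.05802 (2026).

\bibitem[FS18]{FS18} J. M. Fraser and T. Sahlsten. On the Fourier analytic structure of the Brownian graph. \emph{Anal. PDE}, \textbf{11} (2018), 115--132.

\bibitem[{\L}W18]{LW18} I. {\L}aba and H. Wang. Decoupling and near-optimal restriction estimates for Cantor sets. \emph{Int. Math. Res. Not.} (2018); arXiv:1607.08302.

\bibitem[Li26]{Li26} J. Li. Fourier restriction beyond dimension data: a multiscale moment criterion. arXiv:2610.11227 (2026).

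\bibitem[Mit02]{Mit02} T. Mitsis. A Stein--Tomas restriction theorem for general measures. \emph{Publ. Math. Debrecen}, \textbf{60} (2002), 89--99.

\bibitem[Moc00]{Moc00} G. Mockenhaupt. Salem sets and restriction properties of Fourier transforms. \emph{Geom. Funct. Anal.}, \textbf{10} (2000), 1579--1587.

\bibitem[Mul25]{Mul25} S. Mulherkar. Random constructions for sharp estimates of Mizohata--Takeuchi type. arXiv:2506.05624 (2025).

\bibitem[SS17]{SS17} P. Shmerkin and V. Suomala. A class of random Cantor measures, with applications. In \emph{Recent Developments in Fractals and Related Fields}, Birkh\"auser (2017); arXiv:1603.08156.

\bibitem[Tom75]{Tom75} P. A. Tomas. A restriction theorem for the Fourier transform. \emph{Bull. Amer. Math. Soc.}, \textbf{81} (1975), 477--478.

\bibitem[Tro15]{Tro15} J. A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.}, \textbf{8} (2015), 1--230; arXiv:1501.01571.

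\end{thebibliography}

\end{document}
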